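\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp maximum thickness of an interacting two-dimensional trapped Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bose--Einstein condensation for a harmonically trapped, repulsive Bose gas between two walls, and determine its transition temperature, condensate and transverse excitation across the crossover from two to three dimensions. Hard cores are allowed, and the Gross--Pitaevskii coupling may diverge as a power of the particle number. As a consequence we obtain the asymptotically exact maximum thickness at which all but a prescribed fraction of the atoms move in two dimensions.
\end{abstract}
\maketitle

A uniform two-dimensional (2D) Bose gas has no Bose--Einstein condensation (BEC) at positive temperature \cite{hohenberg}. An ideal 2D gas of $N$ atoms in a harmonic trap does condense, at $k_BT_{2D}=\hbar\omega[N/\zeta(2)]^{1/2}$ \cite{bagnato}. A real gas, however, has a thickness $d$. Kim \cite{kim} proposed to call it 2D when $k_BT_{2D}$ lies below the zero-point energy $E_g=\hbar^2\pi^2/2md^2$ between rigid walls. With $a_{ho}=\sqrt{\hbar/m\omega}$, this gives
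\begin{equation}
d<d_K=\frac{\pi}{\sqrt2}\left(\frac{\zeta(2)}{N}\right)^{1/4}a_{ho}\simeq\frac{2.516}{N^{1/4}}\,a_{ho}.
\label{kim}
\end{equation}
The argument leaves out the interactions and the dependence of the transition temperature on $d$.

Both matter in experiments on flat clouds \cite{gorlitz,hadzibabic}. Holzmann, Chevallier and Krauth \cite{hck} found the ideal-gas transition temperature with thermally populated harmonic transverse levels, and treated interactions in mean-field theory. The closest rigorous results are those of Schnee and Yngvason \cite{sy} and of Deuchert, Seiringer and Yngvason \cite{dsy}. The former derived the reduction to 2D in the ground state, with BEC when the Gross--Pitaevskii (GP) coupling stays bounded. The latter proved BEC up to the transition in a three-dimensional (3D) trap of fixed shape, also at bounded coupling. They noted that their strategy applies in strictly 2D, and named BEC beyond the GP limit as an open problem. Beyond that limit, BEC has been proved for trapped ground states with soft interactions \cite{dg} and for uniform gases far below the transition \cite{fournais,junge}. A recent preprint announces a positive condensate fraction at some positive temperature in the uniform 3D thermodynamic limit \cite{openai}.

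In this communication we locate the transition of the interacting gas throughout the 2D--3D crossover, and deduce the sharp form of Eq.~(\ref{kim}). At thicknesses of order $d_K$, the GP coupling may grow like any power of $N$ below $N^{1/9}$, so that the condensate enters the Thomas--Fermi regime. To our knowledge, the transition temperature of a gas with hard cores has not previously been established either in the crossover or beyond the GP limit. For integrable potentials we also control the transverse excitation at a small 2D coupling independent of $N$.

We set $\hbar=2m=k_B=a_{ho}=1$, so that $\hbar\omega=2$ and $E_g=\pi^2/d^2$. The Hamiltonian of $N$ bosons in $\mathbb R^2\times(0,d)$ with Dirichlet walls is
\begin{equation}
H=\sum_ih_i+V,\qquad h=-\Delta+r^2-2-E_g,\qquad V=\sum_{i<j}v(x_i-x_j),
\end{equation}
where $r$ is the distance from the $z$ axis. The potential $v\ge0$ is radial and may be infinite. It has scattering length $a>0$ and range at most a fixed multiple of $a$. Let $F$ be the canonical free energy at temperature $T=1/\beta$, and $F_0$ its value for $v=0$. Let $\gamma$ be the one-body density matrix of the Gibbs state, with trace $N$. Let $N_\perp$ be the mean number of atoms outside the lowest transverse mode $\chi=\sqrt{2/d}\,\sin(\pi z/d)$.

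The rigid-wall version of the saturation number of Ref.~\cite{hck} is
\begin{equation}
N_T=\frac{T^2}{4}\,S(E_g/T),\qquad S(x)=\sum_{j\ge1}\sum_{n\ge1}\frac{e^{-n(j^2-1)x}}{n^2}.
\label{NT}
\end{equation}
Define $T_c$ by $N_{T_c}=N$, and put $N_0=\max(N-N_T,0)$. Let $\varphi>0$ be the normalized minimizer, and $e_{GP}$ the minimum, of
\begin{equation}
\int_{\mathbb R^2}\left[|\nabla\varphi|^2+(r^2-2)\varphi^2+\alpha\varphi^4\right],\qquad \alpha=\frac{6\pi N_0a}{d},
\end{equation}
and put $\Phi=\varphi\chi$.

We measure the coupling by $g=Na/d$ and the thickness by $s=N^{1/4}d$. Assume that $T/T_c$ stays in a compact subset of $(0,\infty)$ and that, for some fixed $\kappa>0$,
\begin{equation}
d\le N^{-1/6},\qquad (1+g)^9\,(s^2+s^{-4})\le N^{1-\kappa}.
\label{hyp}
\end{equation}
This allows $s\to0$, fixed $s$, and $s\to\infty$. With $\sigma=N^{-\kappa/9}$, we shall prove that, as $N\to\infty$,
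\begin{gather}
F=F_0+N_0e_{GP}+O\big(N\sigma/\sqrt{1+g}\big),\label{resF}\\
\langle\Phi,\gamma\Phi\rangle=N_0+O(N\sigma),\qquad
\|\gamma\|=N_0+O(N\sigma),\qquad
\sup_{u\perp\Phi,\ \|u\|=1}\langle u,\gamma u\rangle=O(N\sigma),\label{resB}\\
N_\perp=N_T-\zeta(2)T^2/4+O(N\sigma)\qquad(T\le T_c).\label{resP}
\end{gather}
Here $\|\gamma\|$ is the largest eigenvalue, so Eq.~(\ref{resB}) shows that $T_c$ is the transition temperature to leading order. The proof compares $H$, from above and from below, with an ideal gas in the mean field of the condensate. Throughout, $N$ is large, and the constants $c,C>0$ depend only on the fixed data above.

We begin by fixing the scales. Put
\[
M=\sqrt{1+g},\qquad \delta=\sigma/M^2,\qquad E=(N^{1/2}+d^{-2})\ln^2N .
\]
The error allowed in Eq.~(\ref{resF}) is $O(NM\delta)$. From Eq.~(\ref{hyp}) and $N\asymp N_T\asymp T^2(1+d\sqrt T)$ we have
\begin{equation}
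M\le N^{1/18},\qquad \delta\ge N^{-1/9},\qquad cN^{7/15}\le T\le CN^{1/2},\qquad \frac{E^3d^2}{N^2}\le4\delta^9\ln^6N .
\label{basic}
\end{equation}
Choose a length $\ell$ with $\ell^3\asymp Md/(N\delta)$, and set $R=M\ell^3/\delta^2$. The last inequality in Eq.~(\ref{basic}) gives $(\ell^2E)^3\le C\sigma\delta^6\ln^6N$. Since $E^2\ge N$, it also gives $NR^2E\le C\sigma^2\delta\ln^6N$. Hence
\begin{equation}
\ell^2E\le\delta^2,\qquad NR^2E\le\delta,\qquad \frac R\ell\le\frac ME\le N^{-4/9},\qquad \frac aR\le C\delta^3,\qquad \frac a{\ell^3}\le CM\delta .
\label{scales}
\end{equation}
In particular $\ell\le\delta d$, and we may take $d/\ell$ to be an integer.

We use the following standard facts on scattering (see Appendix C of Ref.~\cite{lssy}, and Ref.~\cite{sy}). Let $f$ minimize $\int_{|x|<R}(|\nabla f|^2+\frac12vf^2)$ with $f=1$ for $|x|\ge R$, and put $a_R=a/(1-a/R)$. Then $0\le f\le1$, $1-f\le a/|x|$ and $|\nabla f|\le a_R/|x|^2$. For every $\psi$ of finite energy, the Euler--Lagrange equation gives
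\begin{equation}
\int_{|x|<R}\left(\nabla f\cdot\nabla\psi+\tfrac12vf\psi\right)=4\pi a_R\,[\psi],
\label{scat}
\end{equation}
where $[\psi]$ is the mean of $\psi$ over the sphere $|x|=R$. In particular the minimum is $4\pi a_R$.

Next we consider the condensate. By uniqueness and rearrangement, $\varphi$ is radial and nonincreasing. Define
\[
w=2\alpha\varphi^2,\qquad \mu=e_{GP}+\alpha\!\int\!\varphi^4,\qquad W=8\pi aN_0\Phi^2,\qquad D=4\pi aN_0^2\!\int\!\Phi^4 .
\]
Then $\Phi$ is the ground state of $h+w$, with energy $\mu$. Since $\int\chi^4dz=3/(2d)$,
\begin{equation}
\int W\chi^2dz=w,\qquad N_0\langle\Phi,w\Phi\rangle=2D,\qquad N_0\mu-D=N_0e_{GP}.
\label{ident}
\end{equation}
Let $M_0=\sqrt{1+\alpha}\le CM$. A Gaussian trial function gives $0\le\mu\le2e_{GP}\le CM_0$. The GP equation at the maximum of $\varphi$ gives $w\le\mu+2$. Thus $\|\varphi\|_\infty^2\le C/M_0$, where for $\alpha\le1$ we use $\varphi\le e^{\mu+2}e^{\Delta}\varphi$ instead. Integrating the radial equation gives $0\le-r\varphi'\le\frac12(\mu+2)\|\varphi\|_\infty\min(r^2,\mu+2)$. As $M^{3/2}\le1/d$, we obtain
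\begin{equation}
\Phi^2\le C/d,\qquad w,W\le CM,\qquad |\nabla W|\le CM/d,\qquad D\le CNM .
\label{Wb}
\end{equation}

The gap of $h+w$ is at least $\eta=c/M$. To show this we use the layer-cake idea of Dyda and Kassmann \cite{dk}. The transverse gap is large, so only planar excitations matter. Let $u\varphi\perp\varphi$ be a real normalized planar eigenfunction with excitation energy $\Gamma=\int\varphi^2|\nabla u|^2\le1$. Both $\varphi$ and $u\varphi$ have $\langle r^2\rangle\le\mu+3$. Each therefore has mass at most $1/16$ outside the disk $B$ given by $r^2\le16(\mu+3)$. It follows that
\[
1\le\iint_{B\times B}|u(x)-u(y)|^2\varphi(x)^2\varphi(y)^2
\le\|\varphi\|_\infty^2\int_0^\infty\!dt\iint_{B_t\times B_t}|u(x)-u(y)|^2,
\]
where $B_t=B\cap\{\varphi^2>t\}$ is a disk. By the Poincar\'e inequality on $B_t$, the right side is at most $C\|\varphi\|_\infty^2(\mu+3)^2\Gamma\le CM\Gamma$, as claimed.

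We also need some facts on canonical ideal gases. The eigenvalues $0=e_0<e_1\le\cdots$ of $h$ are $2n+(j^2-1)E_g$, with multiplicity $n+1$. Put $b(e)=(e^{\beta e}-1)^{-1}$ and $\vartheta(t)=\sum_{j\ge1}e^{-t(j^2-1)E_g}$. Then
\[
\Theta(t):=\sum_{k\ge1}e^{-te_k}=\frac{\vartheta(t)}{(1-e^{-2t})^2}-1,\qquad
\vartheta(t)-1\le\frac{Cd\,e^{-t}}{\sqrt t},\qquad
N_T=\sum_{n\ge1}\frac{\vartheta(n\beta)}{(2n\beta)^2}.
\]
We have $\Theta=\vartheta/(2t)^2+O(\vartheta/t)$ for $t\le1$ and $\Theta\le Ce^{-t}$ for $t\ge1$. Also $T^2\vartheta(\beta/2)\le CN$. Expanding $b$ in a geometric series therefore gives
\begin{equation}
\sum_{k\ge1}b(e_k)=N_T+O\Big(\frac{N\ln N}{T}\Big),\qquad
\sum_{k\ge1}(b+b^2)(e_k/2)=\sum_{n\ge1}n\,\Theta(n\beta/2)\le CN\ln N .
\label{sums}
\end{equation}
If only the levels with $j\ge2$ are kept, $N_T$ is replaced by $N_T-\zeta(2)T^2/4$, and the second sum is at most $CdT^{5/2}\le CN$.

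For general levels $\lambda_k$ with lowest level $\lambda_0$, let $\mathcal F[\lambda]$ be the ideal canonical free energy and $n_k$ the occupation numbers. The function $\mathcal F$ is increasing in each level and concave:
\begin{equation}
\mathcal F[\lambda']\le\mathcal F[\lambda]+\sum_k(\lambda_k'-\lambda_k)\langle n_k\rangle_\lambda .
\label{conc}
\end{equation}
The $n_k$ with $k\ge1$ are distributed as independent geometric variables with means $b_k=b(\lambda_k-\lambda_0)$, conditioned on their sum $X$ being at most $N$. Moving atoms to the lowest level shows that
\begin{equation}
{\rm Prob}(n_k\ge m_k\text{ for all }k\ge1)\le\prod_{k\ge1}e^{-\beta m_k(\lambda_k-\lambda_0)} .
\label{dom}
\end{equation}
Hence their factorial moments are bounded by those of the unconditioned variables.

Call $\lambda$ \emph{admissible} if $|\lambda_k-e_k|\le CM$ for all $k$ and $\lambda_k-\lambda_0\ge N^{-1/9}$ for $k\ge1$. We claim that then
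\begin{equation}
\langle|n_0-N_0|\rangle_\lambda\le CN^{3/4}.
\label{lln}
\end{equation}
Take a large constant $C'$. There are $O(M^2)$ levels with $e_k\le C'M$, and each has $b_k\le TN^{1/9}$. For the others, $|b_k-b(e_k)|\le CM\beta\,(b+b^2)(e_k/2)$. By Eqs.~(\ref{basic}) and (\ref{sums}), the unconditioned $X$ has mean $N_T+O(N^{3/4})$ and variance $O(N^{4/3})$. So the mean of $|X-N_T|$ is at most $\Delta_N=CN^{3/4}$. If $N\ge N_T+2\Delta_N$, the event $X\le N$ has probability at least $1/2$, and Eq.~(\ref{lln}) follows. Otherwise, shift $\lambda_0$ to zero. The $n$-particle partition functions $Z_n$ are log-concave in $n$, being a convolution of geometric sequences (compare Ref.~\cite{suto}). Thus ${\rm Prob}(n_0\ge m)=Z_{N-m}/Z_N$ increases with $N$. Comparison with $\lceil N_T+2\Delta_N\rceil$ particles gives $\langle n_0\rangle\le4\Delta_N+1$, while $N_0\le2\Delta_N$. This proves Eq.~(\ref{lln}).

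We can now bound $F$ from above. Let $\lambda_k$ and $u_k$ be the eigenvalues and real eigenfunctions of $h+w$. These levels are admissible. The heat kernel obeys
\begin{equation}
e^{-t(h+w-\mu)}(x,x)\le\frac{e^{t(\mu+2)}\,\vartheta(t)}{2\pi td}.
\label{heat}
\end{equation}
We use this for $t\le1/M$. For larger $t$, the gap makes the part with $k\ge1$ decay at least as $e^{-\eta(t-1/M)}$. Summing over $t=n\beta$ bounds the thermal density:
\begin{equation}
\rho_T:=\sum_{k\ge1}b_ku_k^2\le\frac{CT\vartheta(\beta)}{d}\,(\ln N+M^2)\le\frac{CN^{2/3}}{d}.
\label{rhoT}
\end{equation}
The same holds for $w=0$. Put $\bar\rho=N\Phi^2+\rho_T$, so that $\int\bar\rho\le CN$ and $\bar\rho\le CN/d$. In a state diagonal in the $n_k$, the $n$-body density $\rho_n$ is a combination of factorial moments with nonnegative coefficients. Equation (\ref{dom}), $n_0\le N$ and Wick's rule therefore give
\begin{equation}
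\rho_n\le n!\prod_{i=1}^n\bar\rho(x_i),\qquad
\rho_2(x,y)\le\langle n_0^2\rangle_\lambda\Phi(x)^2\Phi(y)^2+2\rho_T(x)\bar\rho(y)+2\bar\rho(x)\rho_T(y).
\label{dens}
\end{equation}

Let $J=\prod_{i<j}f(x_i-x_j)$ be the Jastrow factor \cite{jastrow}. For an occupation-number eigenstate $\Psi$ of $\sum_i(h+w)_i$ with energy $E_\Psi$, partial integration gives
\[
\langle J\Psi,HJ\Psi\rangle=E_\Psi\|J\Psi\|^2+\langle\Psi,U\Psi\rangle,\qquad
U=|\nabla J|^2+J^2V-J^2\sum_iw(x_i).
\]
Since $J\le1$, we have $e^{-\beta F}\ge\sum_\Psi\langle J\Psi,e^{-\beta H}J\Psi\rangle$. We apply Jensen's inequality to each term, and then to the sum with weights $e^{-\beta E_\Psi}\|J\Psi\|^2$. The result is
\begin{equation}
F\le\mathcal F[\lambda]-T\ln q+\langle U\rangle_\lambda/q,\qquad q=\langle J^2\rangle_\lambda .
\label{jen}
\end{equation}
From Eq.~(\ref{dens}) and $\int(1-f^2)\le CaR^2$ we get $1-q\le CNM^2R^2\le CN^{-1/2}$. Since $\int|\nabla f|\le CaR$, the three-body terms in $|\nabla J|^2$ contribute at most $CNM^4R^2\le C$. By Young's inequality and Eq.~(\ref{lln}), the two-body terms in $|\nabla J|^2+J^2V$ contribute at most
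\[
4\pi a_R\Big[\langle n_0^2\rangle_\lambda\int\Phi^4+CN^{5/3}/d\Big]\le D+CNM\delta .
\]
The last term of $U$ satisfies
\[
\Big\langle J^2\sum_iw(x_i)\Big\rangle_\lambda\ge\langle n_0\rangle_\lambda\langle\Phi,w\Phi\rangle-CNM(1-q)\ge2D-CNM\delta .
\]
Thus Eq.~(\ref{jen}) gives $F\le\mathcal F[\lambda]-D+CNM\delta$.

It remains to compare $\mathcal F[\lambda]$ with $F_0$. By Eqs.~(\ref{conc})--(\ref{lln}),
\[
\mathcal F[\lambda]\le F_0+N_0\mu+CMN^{3/4}+\sum_{k\ge1}(\lambda_k-e_k)b(e_k).
\]
The variational principle gives $\sum_{k\le n}(\lambda_k-e_k)\le\sum_{k\le n}\langle u_k^0,wu_k^0\rangle$, where $u_k^0$ are the eigenfunctions of $h$. We sum by parts against the nonincreasing weights $b(e_1),b(e_1),b(e_2),\dots$ and use Eq.~(\ref{rhoT}). Since $w$ has integral $2\alpha d$ over the slab, the last sum is at most $CTM+CM^2N^{2/3}$. Altogether,
\begin{equation}
F\le F_0+N_0\mu-D+CNM\delta .
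\label{upper}
\end{equation}

For the lower bound we exchange kinetic energy for a soft potential, following Dyson \cite{dyson} and Lieb and Yngvason \cite{ly}. The thermal cloud needs nearly all of its kinetic energy, so only high modes may be spent. This idea is due to Lieb, Seiringer and Solovej \cite{lss}, and was applied to the thermal Bose gas in Ref.~\cite{seiringer}. We derive a version adapted to the walls.

Tile the slab with cubes $Q$ of side $\ell$, and put
\[
G=\frac{4\pi a}{\ell^3},\qquad \nu_Q=N_0\int_Q\Phi^2,\qquad p=\big\lceil2\max_Q\nu_Q\big\rceil .
\]
Then $2G\nu_Q$ is the mean of $W$ over $Q$, so $Gp\le CM$. Also $G\sum_Q\nu_Q^2\le D$ by the Schwarz inequality. Let $h_0=-\Delta+r^2$, and let $\Pi$ project on $h_0\le\Lambda=4E/\delta$. Let $Y$ be a finite set of points whose balls $B_y$ of radius $R$ are disjoint, each lying inside one cube. Suppose that $Y$ has $m_Q\le p$ points in $Q$. We claim that
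\begin{equation}
h_0+\frac12\sum_{y\in Y}v(x-y)\ge h_0\Pi+\delta h_0(1-\Pi)-\frac{CM\delta}{E}\,h_0+(1-C\delta)\,G\sum_Qm_Q1_Q .
\label{one}
\end{equation}

To prove this, write $\psi=\psi_<+\psi_>$ with $\psi_<=\Pi\psi$. The Fourier--sine transform gives $\|\nabla^2\psi_<\|=\|\Delta\psi_<\|$, where $\nabla^2$ denotes the Hessian. Expanding $\|h_0\psi_<\|^2$ gives
\begin{equation}
\|\Delta\psi_<\|^2\le\|h_0\psi_<\|^2+4\|\psi_<\|^2\le2\Lambda\langle\psi,h_0\psi\rangle .
\label{ell}
\end{equation}
Apply Eq.~(\ref{scat}) on $B_y$ and integrate the term containing $\nabla\psi_<$ by parts. The Schwarz inequality then yields
\[
I_y:=\int_{B_y}\Big(|\nabla\psi_>|^2+\tfrac12v(x-y)|\psi|^2\Big)
\ge4\pi a_R\Big|[\psi]_y-\frac1{4\pi a_R}\int_{B_y}\big(1-f(x-y)\big)\Delta\psi_<\Big|^2 ,
\]
where $[\psi]_y$ is the mean over $\partial B_y$. Write the expression between the bars as $\psi_Q+\xi_y$, where $\psi_Q$ is the mean of $\psi$ over the cube containing $y$. With norms taken in $L^2(Q)$,
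\begin{equation}
|\xi_y|^2\le C\left(R^{-1}\|\nabla\psi_>\|_Q^2+\ell^{-1}\|\nabla\psi_<\|_Q^2+\ell\,\|\nabla^2\psi_<\|_Q^2\right).
\label{xi}
\end{equation}
Indeed, for $u$ of mean zero on $Q$, the trace, H\"older and Sobolev inequalities give
\[
|[u]_y|^2\le CR^{-1}\big(\|\nabla u\|_Q^2+\|u\|_{L^6(Q)}^2\big)\le CR^{-1}\|\nabla u\|_Q^2 .
\]
This handles $\psi_>$. For $\psi_<$ we use $H^2(Q)\subset L^\infty(Q)$ and the Poincar\'e inequality. For the integral term we use $\int(1-f)^2\le4\pi a^2R$ and $R\le\ell$.

Now $I_y\ge4\pi a[(1-\delta)|\psi_Q|^2-|\xi_y|^2/\delta]$, and $\ell^3|\psi_Q|^2\ge\|\psi\|_Q^2-\ell^2\|\nabla\psi\|_Q^2$. Sum over $y$, using Eqs.~(\ref{ell}) and (\ref{xi}), $ap\le CM\ell^3=C\delta^2R$ and $\ell^2\Lambda\le4\delta$. This gives
\[
(1+C\delta)\|\nabla\psi_>\|^2+\frac12\sum_y\int v(x-y)|\psi|^2
\ge(1-\delta)G\sum_Qm_Q\|\psi\|_Q^2-\frac{CM\ell^2}{\delta}\langle\psi,h_0\psi\rangle .
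\]
Multiplying by $(1-\delta)/(1+C\delta)$, and using $\|\nabla\psi_>\|^2\le\langle\psi,h_0(1-\Pi)\psi\rangle$ and $\ell^2\le\delta^2/E$, we obtain Eq.~(\ref{one}).

We turn Eq.~(\ref{one}) into a bound on $H$. Call an atom \emph{good} if its ball of radius $R$ lies inside one cube and no other atom is within $2R$ of it. Let $n_Q$ count the good atoms in $Q$. Apply Eq.~(\ref{one}) to atom $i$ with the other positions fixed. For $Y$ take the atoms that are good once atom $i$ is deleted, keeping only the first $p$ in any cube that has more. This set does not depend on $x_i$. The interactions with the remaining atoms are nonnegative and are dropped. If atom $i$ is good and lies in $Q$, then $m_Q\ge\min(p,n_Q-1)$.

Since $p\ge2\nu_Q$, every integer $n\ge0$ satisfies $n\min(p,n-1)\ge2\nu_Qn-\nu_Q^2-n$. Apart from the factor $1-C\delta$, the soft potentials of all the atoms therefore add up to at least
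\[
G\sum_Q\left(2\nu_Qn_Q-\nu_Q^2-n_Q\right)\ge\sum_iW(x_i)-D-CMN_b-CNM\delta .
\]
Here $N_b$ counts the atoms that are not good, and we used Eqs.~(\ref{scales}) and (\ref{Wb}). The factor $1-C\delta$ costs at most another $CNM\delta$.

To bound $N_b$, Hardy's inequality gives $1(|x_i-x_j|\le2R)\le16R^2h_{0,i}$. By the H\"older and Sobolev inequalities in each cube, the indicator of the points within $R$ of a face is at most $C(R/\ell)^{2/3}(1+\ell^2h_0)$. Hence $N_b\le C\delta\sum_i(1+h_{0,i}/E)$ by Eq.~(\ref{scales}).

Finally we subtract the constant $2+E_g\le E$ from $h_0$. With $\tau(e)=\max\{\min(e,E),\delta e/4\}$, checking the ranges $h_0\le\Lambda$ and $h_0>\Lambda$ separately gives
\[
h_0\Pi+\delta h_0(1-\Pi)-\frac{CM\delta}{E}h_0-2-E_g\ge\tau(h)-2CM\delta .
\]
We arrive at the operator inequality
\begin{equation}
H\ge\sum_i\big[\tau(h)+W\big]_i-D-CNM\delta .
\label{op}
\end{equation}

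To detect the condensate, add $\sum_iA_i$ to $H$, where $A$ is one of
\[
0,\qquad \eta|\Phi\rangle\langle\Phi|,\qquad -\eta|\Phi\rangle\langle\Phi|-\eta|u\rangle\langle u| ,
\]
and $u\perp\Phi$ is any unit vector. By the gap bound, the lowest eigenvalue $\mu_A$ of $h+w+A$ is $\mu$, $\mu+\eta$ and $\mu-\eta$, respectively. We need two bounds on the spectrum of $h_A=\tau(h)+W+A$.

First, split $\psi=\psi_1+\psi_2$ according to $h<d^{-2}$ and $h\ge d^{-2}$. The part $\psi_1$ lies in the mode $\chi$, where $W$ averages to $w$. Thus
\[
\langle\psi,h_A\psi\rangle\ge\mu_A\|\psi_1\|^2+(d^{-2}-CM)\|\psi_2\|^2-CM\|\psi_1\|\|\psi_2\|\ge\mu'\|\psi\|^2,
\]
with $\mu'=\mu_A-CM^2d^2\ge\mu_A-C\delta$. Second, $W\ge0$ and the negative part of $A$ has trace at most $2\eta$. By the variational principle for sums of eigenvalues, the $k$th eigenvalue of $h_A$ is at least $\tau(e_k)-t_k$, where $t_k\ge0$ and $\sum_kt_k\le2\eta$.

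We may therefore lower the levels of $h_A$ to $\lambda_0=\mu'-N^{-1/9}$ and $\lambda_k=\max\{\mu',\tau(e_k)-t_k\}$ for $k\ge1$. The levels with $e_k>E$ have total mean occupation at most $Ce^{-\beta E/2}\Theta(\beta\delta/8)$, which tends to zero because $\beta E\ge c\ln^2N$. Deleting them raises $\mathcal F$ by at most $T\ln2$, and reinserting them at the values $e_k$ only lowers it. The resulting sequence $\tilde\lambda$ is admissible, and $\tilde\lambda_k-e_k\ge-t_k$ for $k\ge1$. Equations (\ref{conc})--(\ref{lln}) give
\[
\mathcal F[\tilde\lambda]\ge F_0+\lambda_0\langle n_0\rangle_{\tilde\lambda}-2\eta TN^{1/9}\ge F_0+N_0\mu_A-CNM\delta .
\]
The free energy of $H+\sum_iA_i$ is at most $F+{\rm Tr}\,A\gamma$, by the Gibbs variational principle. So Eq.~(\ref{op}) yields
\begin{equation}
F+{\rm Tr}\,A\gamma\ge F_0+N_0\mu_A-D-CNM\delta .
\label{lower}
\end{equation}

For $A=0$, Eqs.~(\ref{upper}), (\ref{lower}) and (\ref{ident}) prove Eq.~(\ref{resF}). For the other two choices we subtract Eq.~(\ref{upper}) and divide by $\eta=c/M$:
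\[
\langle\Phi,\gamma\Phi\rangle\ge N_0-CN\sigma,\qquad
\langle\Phi,\gamma\Phi\rangle+\langle u,\gamma u\rangle\le N_0+CN\sigma .
\]
Since $\gamma\ge0$ and every vector lies in the span of $\Phi$ and some $u$, this proves Eq.~(\ref{resB}).

We now count the transversely excited atoms for $T\le T_c$. Let $\hat N_\perp$ be their number operator. The Gibbs variational principle and $V\ge0$ give, for real $t$,
\[
tN_\perp\le\beta(F-F_0)+\ln\langle e^{t\hat N_\perp}\rangle_0 ,
\]
where the mean is taken in the ideal gas with levels $e_k$. We remove the conditioning on $X\le N$ at the cost of a factor $1/{\rm Prob}(X\le N)$. To bound this factor, write $Z_n=\Xi\,{\rm Prob}(X\le n)$, where $\ln\Xi\le\sum_{k\ge1}b(e_k)\le CN$. For $N'=N+\lceil2\Delta_N\rceil$ we have $Z_{N'}\ge\Xi/2$, because $N\ge N_T$. Log-concavity and $Z_0=1$ give $Z_N\ge Z_{N'}^{N/N'}$. Hence $\ln{\rm Prob}(X\le N)\ge-CN^{3/4}$.

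We expand the logarithm of the unconditioned generating function to second order, and use Eq.~(\ref{sums}) for $j\ge2$. For $|t|\le\min(1,E_g/T)$ this gives
\begin{equation}
t\left[N_\perp-N_T+\zeta(2)T^2/4\right]\le\beta(F-F_0)+CN^{3/4}+CNt^2 .
\label{tilt}
\end{equation}
Under Eq.~(\ref{hyp}), $\beta(F-F_0)\le CNM/T\le CN^{3/4}$. Also $E_g/T\ge cN^{-2/15}$, since $dT^{5/2}\le CN$. Taking $t=\pm cN^{-2/15}$ bounds the modulus of the bracket by $CN^{53/60}\le CN\sigma$. This proves Eq.~(\ref{resP}).

Equation (\ref{tilt}) does not use the restriction on $g$, and so it reaches much stronger couplings. In place of Eq.~(\ref{hyp}), assume only that $s$ is bounded above and that $v\ge0$ is integrable, and put $\hat g=d^{-1}\int v$. Then, for $cT_c\le T\le T_c$,
\begin{equation}
\left|N_\perp-N_T+\zeta(2)T^2/4\right|\le CN\big(\hat g^{1/4}+N^{-1/8}\big).
\label{fixed}
\end{equation}
To see this we may take $\hat g$ small, and we have $T^2\asymp N$. Call a level low if $e_k\le K=2+T\sqrt{\hat g}$. There are $L\asymp K^2$ low levels, all with $j=1$, and $L\le N$. As a trial state, give the other levels their geometric distribution conditioned on a total of at most $N$. Spread the remaining atoms over the low levels by a fixed rule, with at most $2N/L$ in each.

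Without $V$, the free energy of this state is at most $F_0+NK+T\sum_{0<e_k\le K}b(e_k)\le F_0+CNK$. As in Eq.~(\ref{dens}), $\rho_2\le2\bar\rho(x)\bar\rho(y)$, where now $\bar\rho=(2N/L)\sum_{e_k\le K}(u_k^0)^2+\rho_T$ and $w=0$. By Eq.~(\ref{heat}) at $t=1/K$, the first term has squared $L^2$ norm at most $CN^2/(Kd)$. By Eq.~(\ref{heat}) and the bounds on $\Theta$, the function $\sum_{k\ge1}e^{-te_k}(u_k^0)^2$ has squared norm at most $C/(t^3d)$ for $t\ge\beta$. Summing the norms over $t=n\beta$ gives $\|\rho_T\|_2^2\le CT^3/d$. Hence $\langle V\rangle\le C\hat g\,(N^2/K+T^3)$ and $\beta(F-F_0)\le CN(\sqrt{\hat g}+1/T)$. Equation (\ref{tilt}) with $t=\pm c(\hat g^{1/4}+N^{-1/8})$ now gives Eq.~(\ref{fixed}).

The maximum thickness follows by setting $T=T_c$ in Eq.~(\ref{resP}). At the transition, the fraction of atoms that do not move in 2D is
\begin{equation}
\frac{N_\perp}{N}=1-\frac{\zeta(2)}{S(E_g/T_c)}+O(\sigma)=1-\left(\frac{T_c}{T_{2D}}\right)^2+O(\sigma).
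\label{frac}
\end{equation}
Fix a tolerance $0<\epsilon<1$. The function $S$ decreases strictly from $\infty$ to $\zeta(2)$, so $S(x_\epsilon)=\zeta(2)/(1-\epsilon)$ has a unique solution. The leading term of Eq.~(\ref{frac}) equals $\epsilon$ exactly when $E_g=x_\epsilon T_c=x_\epsilon\sqrt{1-\epsilon}\;T_{2D}$. In ordinary units, this happens at the thickness
\begin{equation}
d_{\max}(\epsilon)=\frac{\pi}{\sqrt{2x_\epsilon}}\left(\frac{\zeta(2)}{(1-\epsilon)N}\right)^{1/4}a_{ho},
\label{dmax}
\end{equation}
which increases strictly from $0$ to $\infty$ with $\epsilon$. The bound is therefore sharp in both directions. Under Eq.~(\ref{hyp}) and for large $N$, the excited fraction at the transition is below $\epsilon$ if $\limsup d/d_{\max}<1$, and above $\epsilon$ if $\liminf d/d_{\max}>1$.

We note that $N^{1/4}d_{\max}/a_{ho}$ is about $2.16$ for $\epsilon=1\%$ and $3.34$ for $\epsilon=10\%$. The value $2.516$ in Eq.~(\ref{kim}) corresponds to $\epsilon\simeq2.9\%$, with $T_c$ lying $1.4\%$ below $T_{2D}$. As $\epsilon\to0$, $d_{\max}\sim d_K\sqrt{3/\ln(1/\epsilon)}$. The whole gas is thus fully 2D at the transition if and only if $N^{1/4}d/a_{ho}\to0$. The condensate alone is less demanding, since by Eq.~(\ref{resB}) it keeps the 2D form $\varphi\chi$ at least up to $d=N^{-1/6}a_{ho}$.

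In conclusion, we have proved BEC with its transition temperature and condensate fraction for an interacting gas in the 2D--3D crossover, beyond the GP limit, and obtained the sharp thickness (\ref{dmax}). At a small coupling independent of $N$, Eq.~(\ref{fixed}) gives the same transverse population at $T_c$ up to a fraction $O(\hat g^{1/4})$. In that regime we do not prove BEC, and one expects a quasicondensate and a Kosterlitz--Thouless transition instead \cite{petrov,hck}.

\end{document}
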